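\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\calclayout
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\per}{\operatorname{per}}
\begin{document}
\title{Six lines, two cubics, and the Satake sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A theorem of Clingher, Malmendier, and Shaska attaches to the double plane branched along six lines a Weierstrass model built from the Satake sextic of the lines. It identifies the two-isogenous surfaces with the K3 surfaces polarized by $H\oplus E_7(-1)\oplus E_7(-1)$, and the coefficients of the model with modular forms. We give a short proof. The computer calculation at the center of the original argument is replaced by two changes of variables that are checked by hand. They also apply to configurations with triple points.
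\end{abstract}
\maketitle

\section{Introduction}
This article concerns the \emph{double sextic surface} $\Y$ of six lines $\ell_1,\dots,\ell_6$ in the complex projective plane, that is, the minimal resolution of $z^2=\ell_1\cdots\ell_6$. We call the configuration \emph{stable} if the lines are distinct and no four are concurrent. The double plane then has only singularities of types $A_1$ and $D_4$, so $\Y$ is a K3 surface. The periods of these surfaces were studied by Matsumoto, Sasaki, and Yoshida \cite{MSY}, and Matsumoto \cite{Ma} inverted the period map by theta functions. For generic lines, Kloosterman \cite{Kl} listed the types of Jacobian elliptic fibrations on $\Y$, and Utsumi \cite{Ut} computed Weierstrass equations for them.

Clingher and Doran \cite{CD} constructed one of these fibrations, the \emph{alternate fibration}, from a pencil of plane quintics. Under genericity assumptions, they showed that translation by a two-torsion section is an involution whose resolved quotient $\X$, the \emph{Van Geemen--Sarti partner} of $\Y$, is polarized by
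\[
 L=H\oplus E_7(-1)\oplus E_7(-1).
\]
Kumar \cite{Ku} had found explicit equations when the lines are tangent to a conic. The general case is the main result of Clingher, Malmendier, and Shaska \cite{CMS}. The two surfaces are
\begin{align}
 \Y:\quad Y^2&=X\big(X^2-2B(t)X+B(t)^2-4A(t)\big),\label{eq:Y}\\
 \X:\quad\ y^2&=x\big(x^2+B(t)x+A(t)\big),\label{eq:X}
\end{align}
where $B^2-4A$ is the Satake sextic of the lines and
\begin{equation}\label{eq:AB}
 B=t^3-3J_2t-2J_3,\qquad A=J_4t^2-J_5t+J_6 .
\end{equation}
Every $L$-polarized K3 surface arises in this way, and their coarse moduli space is
\[
 \mathfrak{M}=\big\{[J_2:\dots:J_6]\in\mathbb{P}(2,3,4,5,6)\ \big|\ (J_4,J_5,J_6)\neq(0,0,0)\big\}.
\]
Moreover, the $J_k$ freely generate a ring of modular forms on a domain of type $IV$. These statements make up Theorems 2.24, 3.6, 4.1, 4.11 and Proposition 4.9 of \cite{CMS}.

The step that ties the lines to the lattice $L$ is Equation~\eqref{eq:Y}. In \cite{CMS} it is found by two 2-neighbor steps on a computer algebra system, with the details deferred, and the output is compared with the $J_k$ by means of an appendix of polynomials. We prove it by passing through the surface
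\begin{equation}\label{eq:PQ}
 y^2=x\big(x-P(\lambda)\big)\big(x-Q(\lambda)\big),
\end{equation}
where $P$ and $Q$ are monic cubics. One substitution turns the double plane into \eqref{eq:PQ}, with the six monomials of a $3\times3$ determinant as the roots of $P$ and $Q$. A second one, which amounts to Taylor's formula for a cubic, turns \eqref{eq:PQ} into \eqref{eq:Y} with
\[
 B(t)^2-4A(t)=P(t)\,Q(t-m)
\]
for a constant $m$. The Satake sextic thus arrives already factored, and no $J_k$ is ever expanded. No genericity is needed, so the configurations with triple points, postponed in \cite{CD} and excluded in \cite[Sec.~3]{CMS}, are covered as well.

These two substitutions are our contribution. The type of the fibration \eqref{eq:PQ} occurs in Kloosterman's list. The six monomials are the coordinates of a known toric model of the configuration space \cite[Sec.~2.3]{HLTY}, and the Satake coordinates go back to Coble \cite{Co}. For the moduli of $\X$ we use the Weierstrass form with two fibers of type $III^*$, following Nagano and Ueda \cite[Secs.~2--3]{NU}, and we supply the details. The structure of the ring of modular forms is due to Vinberg \cite{Vi} (see \cite{CMW} for related families); here it is derived rather than assumed. Only general theorems on lattices and K3 surfaces are quoted, except in Corollary~\ref{cor:theta}, which like \cite{CMS} relies on Matsumoto's theta functions.

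In Section~\ref{sec:inv} we compute the roots of the Satake sextic. In Section~\ref{sec:Y} we carry out the two substitutions and prove \eqref{eq:Y} (Theorem~\ref{thm:Y}). In Section~\ref{sec:X} we identify the partners and their moduli space (Theorem~\ref{thm:X}) and deduce the statement on modular forms (Theorem~\ref{thm:forms}).

\section{Invariants of six lines}\label{sec:inv}
For a monic sextic $S(t)$ there is a unique monic cubic $B$ with $\deg(B^2-S)\le2$. We always write $S=B^2-4A$, so that $A=0$ exactly when $S$ is a square. If the roots of $S$ sum to zero, then $A$ and $B$ have the form \eqref{eq:AB}, and this defines $J=(J_2,\dots,J_6)\in\C^5$. Multiplying the roots by $\kappa$ multiplies $J_k$ by $\kappa^k$. Hence $\mathfrak{M}=U/\C^*$, where $U=\{J\in\C^5\mid A\ne0\}$.

Regard the $\ell_i$ as linear forms in $z_1,z_2,z_3$, and put $D_{ijk}=\det(\ell_i,\ell_j,\ell_k)$. With the numbering of \cite{CMS}, let
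\begin{gather*}
 t_1=D_{135}D_{246},\qquad t_5=D_{125}D_{346},\qquad t_6=D_{126}D_{345},\\
 t_7=D_{134}D_{256},\qquad t_8=D_{124}D_{356}.
\end{gather*}
The \emph{Satake sextic} is $S=\prod_{i=1}^6(t-x_i)$, where
\begin{equation}\label{eq:satake}
\begin{aligned}
 x_1&=2t_1+2t_5-3t_6-t_7-t_8,&\quad x_2&=-t_1-t_5-t_7+2t_8,\\
 x_3&=-t_1+2t_5-t_7-t_8,& x_4&=-t_1-t_5+3t_6+2t_7+2t_8,\\
 x_5&=-t_1-t_5+2t_7-t_8,& x_6&=2t_1-t_5-t_7-t_8.
\end{aligned}
\end{equation}
Its roots sum to zero, and the resulting $J_k$ are the \emph{invariants} of the configuration. Rescaling an $\ell_j$ or changing coordinates multiplies all $x_i$ by a common factor.

For the normal form
\begin{equation}\label{eq:lines}
\begin{gathered}
 \ell_1=z_1,\quad \ell_2=z_2,\quad \ell_3=z_3,\quad \ell_4=z_1+z_2+z_3,\\
 \ell_5=z_1+az_2+bz_3,\quad \ell_6=z_1+cz_2+dz_3,
\end{gathered}
\end{equation}
one has $(t_1,t_5,t_6,t_7,t_8)=(ad-a,\,bc-b,\,ad-d,\,d-b,\,c-a)$. Let
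\[
 (p_1,p_2,p_3)=(ad,b,c),\qquad (q_1,q_2,q_3)=(bc,a,d)
\]
be the even and the odd monomials of $D_{456}$, with sums $p$ and $q$. Substitution in \eqref{eq:satake} gives
\begin{equation}\label{eq:roots}
 (x_2,x_4,x_6)=(2p-q-3p_i)_{i=1}^3,\qquad (x_5,x_1,x_3)=(2q-p-3q_i)_{i=1}^3 .
\end{equation}

\begin{lemma}\label{lem:sym}
The Satake sextic does not depend on the order of the six forms.
\end{lemma}
\begin{proof}
This is a polynomial identity, so we may test it on \eqref{eq:lines}. By homogeneity in rows and columns, \eqref{eq:roots} holds for any coefficient matrix of $\ell_4,\ell_5,\ell_6$, with $p_i$ and $q_i$ the even and odd monomials of its determinant. Permuting rows or columns preserves or exchanges these two triples, and so permutes the $x_i$. This settles the permutations of $\ell_1,\ell_2,\ell_3$ and of $\ell_4,\ell_5,\ell_6$.

It remains to exchange $\ell_1$ and $\ell_4$. The substitution $z_1\mapsto-z_1-z_2-z_3$ and four sign changes restore the normal form, with parameters $(1-a,1-b,1-c,1-d)$. By \eqref{eq:roots}, this exchanges $x_1\leftrightarrow x_3$, $x_2\leftrightarrow x_5$, and $x_4\leftrightarrow x_6$.
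\end{proof}

\begin{lemma}\label{lem:normal}
After reordering, every stable configuration has a normal form \eqref{eq:lines} with $(a,b)\ne(0,0)$ and $(c,d)\ne(0,0)$.
\end{lemma}
\begin{proof}
Each line meets the other five singly or in pairs. As five is odd, some point lies on exactly two lines; call them $\ell_2,\ell_3$. Of the six pairs among the remaining lines, at most two meet on $\ell_2$ and at most two on $\ell_3$. Let $\ell_1,\ell_4$ be a pair that meets on neither. Then $\ell_1,\dots,\ell_4$ are in general position and can be normalized. Finally, $\ell_5$ and $\ell_6$ avoid $\ell_2\cap\ell_3=[1:0:0]$ and differ from $\ell_1$.
\end{proof}

\section{The double sextic surface}\label{sec:Y}
For nonzero rational functions of two variables, write $f\sim g$ if $f/g$ is a square. The double covers defined by $\sqrt f$ and $\sqrt g$ are then birational.

\subsection{A pencil of conics}
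The variable $\lambda$ below is the parameter of the pencil of conics through $\ell_1\cap\ell_5$, $\ell_1\cap\ell_6$, $\ell_2\cap\ell_4$, and $\ell_3\cap\ell_4$.

\begin{lemma}\label{lem:first}
If $(a,b)\ne(0,0)$ and $(c,d)\ne(0,0)$, the double plane of \eqref{eq:lines} is birational to the surface \eqref{eq:PQ} with
\begin{equation}\label{eq:cubics}
 P=(\lambda-ad)(\lambda-b)(\lambda-c),\qquad Q=(\lambda-bc)(\lambda-a)(\lambda-d).
\end{equation}
\end{lemma}
\begin{proof}
In the chart $\ell_4=1$ use the coordinates $v=\ell_1$ and $u=\ell_2$. With the nonzero polynomials $\varphi=b+(a-b)u$ and $\psi=d+(c-d)u$, we have
\[
 \ell_3=1-u-v,\qquad \ell_5=\varphi+(1-b)v,\qquad \ell_6=\psi+(1-d)v .
\]
Replace $v$ by $\lambda$, and then $u$ by $w$, through the birational substitutions
\[
 v=-\frac{\varphi\psi}{n}\quad\text{with}\quad n=\lambda-bd+(a-b)(c-d)u,
 \qquad\qquad \frac{\lambda}{u}=w+\lambda-ac .
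\]
The three forms factor:
\begin{align*}
 n\ell_3&=\lambda(1-u)+acu=uw,\\
 n\ell_5&=\varphi\big(\lambda-d+(a-1)(c-d)u\big)
   =\frac{u\varphi}{\lambda}\big((\lambda-d)w+(\lambda-ad)(\lambda-c)\big),\\
 n\ell_6&=\psi\big(\lambda-b+(c-1)(a-b)u\big)
   =\frac{u\psi}{\lambda}\big((\lambda-b)w+(\lambda-bc)(\lambda-a)\big).
\end{align*}
Put $x=-(\lambda-b)(\lambda-d)w$. The last two brackets become $(P-x)/(\lambda-b)$ and $(Q-x)/(\lambda-d)$. Multiplying by $\ell_1\ell_2=-u\varphi\psi/n$, we obtain
\[
 \ell_1\cdots\ell_6=\left(\frac{u^2\varphi\psi}{n^2\lambda(\lambda-b)(\lambda-d)}\right)^{2}x(x-P)(x-Q).\qedhere
\]
\end{proof}

\subsection{The alternate fibration}
For any monic sextic $S=B^2-4A$, let $\Y_S$ be the surface \eqref{eq:Y}. Applying an affine map $t\mapsto\kappa t+\mu$ to the roots of $S$ does not change $\Y_S$, as one sees by multiplying $X$ by $\kappa^3$ and $Y$ by $\kappa^{9/2}$.

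If $A=0$, then $\Y_S$ is the rational surface $Y^2=X(X-B)^2$. If $A\ne0$, then \eqref{eq:Y} is the minimal Weierstrass equation of an elliptic K3 surface, with discriminant $16AS^2$. Indeed, view $B$ and $S$ as binary forms of degrees $4$ and $8$. At a non-minimal point they would vanish to orders at least $2$ and $4$. This is excluded at finite $t$ by $\deg A\le2$, and at infinity by $\deg B=3$.

\begin{lemma}\label{lem:second}
Let $P,Q$ be monic cubics, and let $m$ be the sum of the roots of $P$ minus the sum of the roots of $Q$. Then the surface \eqref{eq:PQ} is birational to $\Y_S$ with $S(t)=P(t)\,Q(t-m)$.
\end{lemma}
\begin{proof}
Write $P=t^3+kt^2+\cdots$ and $R=P-Q=-mt^2+\rho t+\cdots$. The birational substitution
\[
 x=(1+e)P(\lambda),\qquad \lambda=t+\frac me
\]
gives $x(x-P(\lambda))(x-Q(\lambda))\sim(1+e)G$, where $G=e^2P(\lambda)+eR(\lambda)$. Expand $G$ by Taylor's formula at $t$. The two terms $\pm m^3/e$ cancel, leaving
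\begin{equation}\label{eq:G}
 G=P\,e^2+(R+mP')\,e+m\big(R'+\tfrac m2P''\big),
\end{equation}
where all polynomials are now evaluated at $t$. At $e=-1$ the definition of $G$ gives $Q(t-m)$. In terms of $r=1+e$, therefore,
\[
 G=P\,r^2-2B\,r+Q(t-m),\qquad B=P-\tfrac12(R+mP'),
\]
and $X=rP(t)$ yields $rG\sim X(X^2-2BX+S)$.

The cubic $B$ is monic, so it remains to show that $\deg(B^2-S)\le2$. Now $4(B^2-S)$ is the discriminant of $G$ with respect to $r$, hence also with respect to $e$. In \eqref{eq:G} we have
\[
 R+mP'=2mt^2+(\rho+2mk)t+\cdots,\qquad R'+\tfrac m2P''=mt+\rho+mk .
\]
So $(R+mP')^2$ and $4mP(R'+\frac m2P'')$ both begin with $4m^2t^4+4m(\rho+2mk)t^3$, and their difference has degree at most two.
\end{proof}

\begin{theorem}\label{thm:Y}
Let $J$ be the invariants of a stable configuration of six lines. Then $J\in U$, and the double sextic surface $\Y$ has a Jacobian elliptic fibration with Weierstrass equation \eqref{eq:Y} and discriminant $16A(B^2-4A)^2$, where $A$ and $B$ are given by \eqref{eq:AB}.
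\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:sym} and~\ref{lem:normal} we may use the normal form. By Lemmas~\ref{lem:first} and~\ref{lem:second}, $\Y$ is birational to $\Y_S$, where $S$ has the roots $p_i$ and $q_i+p-q$. The affine map $t\mapsto2p-q-3t$ carries these to the Satake roots \eqref{eq:roots}. Since $\Y$ is not rational, $A\ne0$. Birational K3 surfaces are isomorphic, so the theorem follows.
\end{proof}

The construction can be run backwards.

\begin{proposition}\label{prop:onto}
Every point of $\mathfrak{M}$ comes from a stable configuration.
\end{proposition}
\begin{proof}
Let $S$ be a monic sextic with root sum zero that is not a square. Number its roots $\xi_i$ so that $m=-(\xi_1+\xi_2+\xi_3)\ne0$. Let $P$ and $Q$ have the roots $p_i=\xi_i$ and $q_i=\xi_{i+3}-m$. Then $m$ and $S$ are as in Lemma~\ref{lem:second}, and $P-Q$ has degree two. We may exchange $P$ and $Q$, or apply one affine map to the roots of both, since this changes the roots of $S$ only by an affine map.

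Translate so that $P(0)=Q(0)$. If $P=t^2(t-p_1)$ and $Q=t^2(t-q_1)$, then $S=t^2(t-m)^2(t-p_1)^2$ is a square. So we may assume $t^2\nmid Q$. If $P=t^3$, then $0$ is a simple root of $P-Q$, and we move the origin to the other root, where $P=Q\ne0$. In every case the roots can now be numbered so that $p_1q_2q_3\ne0$. Scale them so that $p_1=q_2q_3$. Then $P(0)=Q(0)$ gives $q_1=p_2p_3$. Hence $P,Q$ are the cubics \eqref{eq:cubics} for $(a,b,c,d)=(q_2,p_2,p_3,q_3)$, and $ad\ne0$.

As in the proof of Theorem~\ref{thm:Y}, the lines \eqref{eq:lines} define the given point of $\mathfrak{M}$, and their double plane is birational to a K3 surface. Suppose they were not stable. Take the pencil of lines through a point of multiplicity at least four or, if two lines coincide, through a point on two of the other four. On its general member, $\ell_1\cdots\ell_6$ has at most two zeros of odd order. The K3 surface would then be covered by rational curves, which is impossible.
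\end{proof}

\section{The Van Geemen--Sarti partner}\label{sec:X}
\subsection{Lattice polarizations}
An \emph{$L$-polarized K3 surface} is a K3 surface $\X$ with a primitive sublattice $N\subset\NS(\X)$ isometric to $L$. Such pairs are taken up to isomorphism and up to the Weyl group $W(\X)$ generated by the reflections in $(-2)$-curves. As in \cite[Prop.~4.3]{CMS}, the two summands $E_7(-1)$ are not ordered. We use the following standard facts; see \cite{Hu,Ni,SS}.
\begin{enumerate}
\item[(a)] Every Hodge isometry between the second cohomology lattices of two K3 surfaces is $\pm w\circ f^*$, with $f$ an isomorphism and $w$ in the Weyl group. If it takes a big and nef class to a big and nef class $h$, the sign is $+$ and $w$ is a product of reflections in curves orthogonal to $h$. The period map is surjective.
\item[(b)] Up to $W(\X)$, a sublattice $H\subset\NS(\X)$ is spanned by the fiber $F$ and a section $\sigma$ of an elliptic fibration. The roots of $\NS(\X)$ orthogonal to $F$ and $\sigma$ span the direct sum of the root lattices of the reducible fibers. In a minimal equation $y^2=x^3+fx+g$, a fiber has root lattice $E_7$ or $E_8$ (type $III^*$ or $II^*$) exactly where $\operatorname{ord}f\ge3$ and $\operatorname{ord}g\ge5$.
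\item[(c)] An even indefinite lattice is determined by its signature and discriminant form if its rank exceeds the number of generators of the discriminant group by at least two. For primitive sublattices of even unimodular lattices, isometries of the sublattices and of their complements glue if they agree on the discriminant groups.
\end{enumerate}

The discriminant form of $L$ is $\langle\frac12\rangle\oplus\langle\frac12\rangle$ on $(\mathbb{Z}/2\mathbb{Z})^2$. It has no nonzero isotropic element, so every embedding of $L$ into an even lattice is primitive. Its only nontrivial automorphism is induced by exchanging the two summands $E_7(-1)$. By (c), the complement $N^\perp\subset H^2(\X,\mathbb{Z})$ is isometric to
\[
 T=H\oplus H\oplus\langle-2\rangle^{\oplus2},
\]
and every isometry between two such complements extends to $H^2$. Put
\[
 \Omega=\{\omega\in T\otimes\C\mid \omega\cdot\omega=0,\ \omega\cdot\bar\omega>0\}.
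\]
The two components of $\Omega/\C^*$ are exchanged by $O(T)$. Let $\mathcal{D}$ be one of them, a domain of type $IV$, and let $O^+(T)$ be its stabilizer. By (a), the coarse moduli space of $L$-polarized K3 surfaces is $\mathcal{D}/O^+(T)$; compare \cite{Do,AE}.

\subsection{The quartic and its fibrations}
For $J\in U$, put $\alpha=J_2$ and $\beta=J_3$, and choose a factorization $A=(\gamma t-\delta)(\varepsilon t-\zeta)$. Every sextuple with $(\gamma,\delta)\ne(0,0)$ and $(\varepsilon,\zeta)\ne(0,0)$ occurs in this way. Consider the surface and the two-form
\begin{equation}\label{eq:laurent}
 \eta^2=B(t)+(\gamma t-\delta)\,s+\frac{\varepsilon t-\zeta}{s},\qquad
 \omega_J=\frac{ds\wedge dt}{s\,\eta}.
\end{equation}
Changing the factorization amounts to $(s,\eta)\mapsto(\mu s,\eta)$ or $(\mu/s,-\eta)$ with $\mu\in\C^*$, so this pair depends only on $J$.

The surface has three useful birational models. Setting $x=(\gamma t-\delta)s$ and $y=x\eta$ gives \eqref{eq:X}. Setting instead $x=s^2t$ and $y=s^3\eta$ gives the \emph{standard fibration}
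\begin{equation}\label{eq:std}
 y^2=x^3+s^3(\gamma s^2-3\alpha s+\varepsilon)\,x-s^5(\delta s^2+2\beta s+\zeta),
\end{equation}
with $\omega_J=ds\wedge dx/y$. Finally, $[\mathbf{X}:\mathbf{Y}:\mathbf{Z}:\mathbf{W}]=[t/2:\eta/\sqrt2:-s:1]$ gives the irreducible quartic of \cite{CMS},
\begin{multline}\label{eq:quartic}
 \mathbf{Y}^2\mathbf{Z}\mathbf{W}-4\mathbf{X}^3\mathbf{Z}+3\alpha\mathbf{X}\mathbf{Z}\mathbf{W}^2+\beta\mathbf{Z}\mathbf{W}^3\\
 +\gamma\mathbf{X}\mathbf{Z}^2\mathbf{W}-\tfrac12\big(\delta\mathbf{Z}^2\mathbf{W}^2+\zeta\mathbf{W}^4\big)+\varepsilon\mathbf{X}\mathbf{W}^3=0.
\end{multline}

\begin{lemma}\label{lem:pol}
The minimal model $\X_J$ of \eqref{eq:laurent} is a K3 surface with a canonical $L$-polarization $N_J$, and it is the minimal resolution of \eqref{eq:quartic}. Every $L$-polarized K3 surface is of this form.
\end{lemma}
\begin{proof}
Let $f,g$ be the coefficients in \eqref{eq:std}. At $s=0$ and at $s=\infty$ we have $\operatorname{ord}f\ge3$ and $\operatorname{ord}g\ge5$, with at least one equality. In particular $4f^3+27g^2\ne0$. At any other point, $f$ or $g$ has order at most two. So \eqref{eq:std} is the minimal equation of a K3 surface, with fibers of type $III^*$ or $II^*$ exactly at $0$ and $\infty$.

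Let $N_J$ be spanned by $F$, $\sigma$, and a copy of $E_7(-1)$ in the root lattice of each of these two fibers. A copy of $E_7$ in $E_8$ is the complement of a root, so $N_J$ is unique up to the Weyl group. The regular two-form of $\X_J$ gives a nonzero global section of the adjoint ideal of the quartic. That ideal is therefore trivial, which means that the quartic has only rational double points. Its minimal resolution is thus $\X_J$.

Conversely, let $(\X,N)$ be $L$-polarized, and apply (b) to the summand $H$. The root systems $A_n$ and $D_n$ contain no $E_7$, and $E_8$ does not contain two orthogonal copies. So the two summands $E_7(-1)$ lie in distinct fibers of type $III^*$ or $II^*$. Place these at $s=0$ and $s=\infty$. By (b), the Weierstrass equation has the form \eqref{eq:std}, and its minimality means that $(\gamma,\delta)\ne(0,0)$ and $(\varepsilon,\zeta)\ne(0,0)$.
\end{proof}

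\subsection{The two-isogeny and moduli}
The class of $\omega_J$ in $N_J^\perp\otimes\C\cong T\otimes\C$ defines a map $\per\colon U\to\Omega/O(T)$. The scaling $(x,y)\mapsto(\kappa^2x,\kappa^3y)$ in \eqref{eq:std} shows that
\begin{equation}\label{eq:weights}
 \per\big(\kappa^4J_2,\kappa^6J_3,\dots,\kappa^{12}J_6\big)=\kappa^{-1}\per(J).
\end{equation}

\begin{proposition}\label{prop:per}
The map $\per$ is biholomorphic.
\end{proposition}
\begin{proof}
It is surjective by (a), Lemma~\ref{lem:pol}, and \eqref{eq:weights}.

Suppose that $\per(J)=\per(J')$, so that an isometry $N_{J'}^\perp\to N_J^\perp$ takes $\omega_{J'}$ to $\omega_J$. It glues with an isometry $N_{J'}\to N_J$ that takes $F',\sigma'$ to $F,\sigma$ and matches the summands $E_7(-1)$ in one of the two orders. The class $\sigma+3F$ is big and nef, and a curve orthogonal to it is orthogonal to both $F$ and $\sigma$. By (a), there is an isomorphism $\X_J\to\X_{J'}$ respecting the fibrations, the sections, and the two-forms. On the base it preserves $\{0,\infty\}$, so it is the identity there once we change the factorization of $A'$. It is then given by $(x,y)\mapsto(\kappa^2x,\kappa^3y)$ with $\kappa$ constant. The two-forms force $\kappa=1$, whence $J=J'$.

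To see that $\per$ is holomorphic, work locally on $U$. After a finite surjective base change with irreducible source, $A$ factors holomorphically and the family \eqref{eq:std} has a simultaneous resolution \cite{Br}, which we mark. The classes $F$ and $\sigma$ are constant. The $N_J$ range over countably many sublattices, each algebraic over a closed analytic subset of the base. By Baire's theorem one of them is algebraic everywhere, and by the last paragraph of the proof of Lemma~\ref{lem:pol} it serves as $N_J$ at every point. So $\per$ is holomorphic after the base change, and therefore on the manifold $U$.

Finally, a holomorphic bijection from a manifold onto a normal complex space of the same dimension is biholomorphic.
\end{proof}

\begin{theorem}\label{thm:X}
\leavevmode
\begin{enumerate}
\item The Van Geemen--Sarti partner of the double sextic surface of a stable configuration with invariants $J$ is the $L$-polarized K3 surface $\X_J$. It is the minimal resolution of the quartic \eqref{eq:quartic} with
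\[
 [J_2:J_3:J_4:J_5:J_6]=[\alpha:\beta:\gamma\varepsilon:\gamma\zeta+\delta\varepsilon:\delta\zeta].
\]
\item Every $L$-polarized K3 surface is such a partner. In particular, this holds for the minimal resolution of every quartic \eqref{eq:quartic} with $(\gamma,\delta)\ne(0,0)$ and $(\varepsilon,\zeta)\ne(0,0)$.
\item The assignment $J\mapsto\X_J$ identifies $\mathfrak{M}$ with the coarse moduli space $\mathcal{D}/O^+(T)$ of $L$-polarized K3 surfaces.
\end{enumerate}
\end{theorem}
\begin{proof}
On each of the K3 surfaces \eqref{eq:Y} and \eqref{eq:X}, translation by the two-torsion section $(0,0)$ is a symplectic involution \cite{vGS}. The quotient maps are the classical dual two-isogenies
\[
 (x,y)\mapsto\Big(\frac{y^2}{x^2},\frac{y(x^2-A)}{x^2}\Big),\qquad
 (X,Y)\mapsto\Big(\frac{Y^2}{4X^2},\frac{Y(X^2-B^2+4A)}{8X^2}\Big)
\]
between these two surfaces. So (1) follows from Theorem~\ref{thm:Y} and Lemma~\ref{lem:pol}, and (2) follows with Proposition~\ref{prop:onto}. For (3), divide the isomorphism of Proposition~\ref{prop:per} by $\C^*$.
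\end{proof}

\subsection{Modular forms and string duality}
A \emph{modular form of weight $k$} for $O^+(T)$ is an $O(T)$-invariant holomorphic function on $\Omega$ that is homogeneous of degree $-k$. We regard the $J_k$ as functions on $\Omega$ through $\per^{-1}$.

\begin{theorem}\label{thm:forms}
The coefficients $J_2,\dots,J_6$ of the models \eqref{eq:Y} and \eqref{eq:X} are modular forms of weights $4,6,8,10,12$. They freely generate the ring of modular forms for $O^+(T)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:per} and \eqref{eq:weights}, modular forms are the weighted homogeneous holomorphic functions on $U$, where $J_k$ has weight $2k$. The complement of $U$ has codimension three, so such a function extends to $\C^5$. By homogeneity, its Taylor series is a polynomial.
\end{proof}

In \cite{CMS} the generators are written with the theta functions of Matsumoto, whose results we now recall. The lattice $T$ is the even sublattice of $T_0=H\oplus H\oplus\langle-1\rangle^{\oplus2}$, and a very general $\Y$ has transcendental lattice $T_0(2)$ \cite{MSY}. The period of $\Y$ is thus a point of $\mathcal{D}$. Under the isomorphism of \cite[Sec.~1]{Ma} between $\mathcal{D}$ and the Hermitian half-space $\mathbf{H}_2$, the modular forms above are those of \emph{even characteristic} in \cite{CMS}. There are ten theta functions whose squares $\theta_i^2$ have weight two for a subgroup of finite index. For lines in general position, the values of the $\theta_i^2$ at the period of the suitably marked surface $\Y$ are proportional to the $t_i$ \cite[Prop.~3.1.1 and Thm.~4.4.1]{Ma}. Let $J_k^\theta$ be the result of substituting $\theta_i^2$ for $t_i$ in the invariant $J_k$.

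\begin{corollary}\label{cor:theta}
There is a constant $\kappa\ne0$ with $J_k^\theta=\kappa^kJ_k$ for $2\le k\le6$. In particular, the $J_k^\theta$ freely generate the ring of modular forms for $O^+(T)$.
\end{corollary}
\begin{proof}
The quotient by a symplectic involution embeds the Hodge lattice $T_{\X}(2)$ into $T_{\Y}$ with finite index \cite[Sec.~3]{Mo}. For very general lines, $T_{\X}\cong T$ is therefore an even sublattice of $T_0$, of index two because its discriminant is four. It is thus the even sublattice, and $\X$ and $\Y$ have the same period.

By Theorem~\ref{thm:X}(1), it follows that $J_k^\theta=\kappa^kJ_k$ for the nonzero meromorphic function $\kappa=J_3^\theta J_2/(J_2^\theta J_3)$, which has weight zero for a subgroup of finite index. As the $J_k$ have no common zero, $\kappa$ is holomorphic. By Koecher's principle it is constant.
\end{proof}

In \cite{CMS}, following \cite{MM}, the quotient $\mathcal{D}/O^+(T)$ is the moduli space of heterotic vacua with two Wilson lines. Theorems~\ref{thm:X}(3) and~\ref{thm:forms} are the mathematical content of the F-theory/heterotic duality stated there.

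\end{document}
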